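\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\dbl}{d_{\rm BL}}
\newcommand{\one}{\mathbf 1}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{The mean field limit of softened Coulomb systems\\
with correlated initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known derivations of the Vlasov--Poisson equation from Newton's laws start from particles which are essentially independent, or quantitatively close to the limiting density. We study general initial laws, for Coulomb or gravitational forces in dimension $d$ softened at a length $N^{-\beta}$ with $\beta<1/(d+1)$, and without noise. We prove that the short range part of the force is negligible outside an event of superexponentially small probability. As a consequence, chaos propagates from every chaotic initial law with entropy of order $N$, for as long as the limiting solution is bounded and compactly supported. No rate is required at the initial time, and the order $N$ is optimal. Finally, we compute the large deviation cost of each such solution and, for plasmas in dimensions two and three, we show that only weak solutions can have finite cost at bounded energy.
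\end{abstract}

\section{Introduction}

The Vlasov--Poisson equation is the basic model for collisionless plasmas and stellar systems. It replaces the force exerted by a large number of particles with the field of a continuous density. For Lipschitz forces this replacement was justified by Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}, and their result puts no restriction on how the particles are prepared. In the language of Kac \cite{Kac}, every chaotic initial law remains chaotic. Moreover, the large deviations of the dynamics are those of the initial data.

For the Coulomb singularity the theory is much more restrictive. In dimension three, with independent initial data, the limit was obtained for a softening length $N^{-\beta}$ by Lazarovici and Pickl \cite{LP} when $\beta<1/3$, by Gra\ss\ \cite{Gr} when $\beta<7/18$, and by Feistl-Held and Pickl \cite{FP} when $\beta<5/12$. Without softening, Duerinckx and Jabin \cite{DJ1,DJ2} treated dimension two, building on \cite{BDJ}, and He and Lin \cite{HL} treated dimension three for short times. All these works start from independent, or nearly independent, particles. The deterministic estimates of Hauray and Jabin \cite{HJ}, for weaker singularities, and of Lazarovici \cite{Laz}, for extended charges, need an initial Wasserstein distance which is polynomially small.

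The work nearest to ours in its class of data is that of Jabin and Wang \cite{JW}. It allows any initial law whose entropy relative to the limiting product law is $o(N)$, but the force must be bounded. To our knowledge, for Coulomb forces with a polynomially small softening, it was not known whether chaos propagates from general data of finite entropy per particle, or what the large deviations at speed $N$ are. The present paper addresses these two questions.

We consider $N$ particles $Z_i=(X_i,V_i)$ in $\D=\T^d\times\R^d$, $d\ge2$, which solve
\begin{equation}\label{particles}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j=1}^NK_N(X_i-X_j).
\end{equation}
Here $K_N$ is a softening, at length $b=b_N\to0$, of a kernel $K$ with a Coulomb singularity. Let
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{Z_i(t)},\qquad
\rho^N_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)},\qquad
\pi^N=\frac1N\sum_{i=1}^N\delta_{Z_i(\cdot)}
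\]
be the empirical measures of states, positions and paths. The force in \eqref{particles} is $K_N*\rho^N_t(X_i)$, so the expected limit is
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E_t=K*\rho_t,\qquad \rho_t=\int f_t\,dv .
\end{equation}
Our only hypothesis on the correlations of the initial law $F_N$ is that, for some probability density $m$ on $\D$,
\begin{equation}\label{entropy}
\sup_N\frac1N H(F_N\,|\,m^{\otimes N})<\infty ,
\end{equation}
where $H$ is the relative entropy.

\begin{remark}
Condition \eqref{entropy} holds whenever $F_N\le C^Nm^{\otimes N}$. It thus covers independent particles conditioned on any event of probability at least $e^{-CN}$, and it does not require exchangeability. It also allows $N/\log N$ particles to be placed at will, to precision $b$. These can produce fields as large as a power of $N$. Hence no pointwise law of large numbers for the force is available, even at time zero.
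\end{remark}

We make no attempt to control the field. Instead we show that, for the purpose of computing most trajectories, there are only $e^{o(N)}$ different fields. For each of them, Liouville's theorem in the one-particle phase space shows that few initial points are affected by the short range part of the force. A union bound then applies to all fields at once, including the one which the particles actually produce.

\begin{remark}
We do not remove the softening. In dimension three we need $\beta<1/4$, a smaller range than the one known for independent data. The gain is in the class of initial laws and in the size of the exceptional event. Our upper and lower large deviation bounds are only shown to agree at bounded, compactly supported solutions.
\end{remark}

Several tools are borrowed. Superexponential estimates, and their transfer by the entropy inequality, come from hydrodynamic limits \cite{GPV,KOV}. The comparison of particles with characteristics having the same initial data is the coupling of \cite{Sz}. The rescaled Gr\"onwall argument of Lemma \ref{gronwall} is used in \cite{LP}. Stability of rough flows outside a small set goes back to \cite{CDL}, and to \cite{BBC} for Vlasov--Poisson. Union bounds over finite families of \emph{trajectories} appear in \cite{Gr,FP,HL}; here the family consists of whole space-time \emph{fields}.

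The paper is organized as follows. Section \ref{sec:prelim} fixes the setting and states the results. Section \ref{sec:flows} studies characteristics driven by an arbitrary source. The superexponential estimate, which is the central step, is proved in Section \ref{sec:super}. Section \ref{sec:error} deduces propagation of chaos, and Section \ref{sec:weak} treats limits which are only weak solutions.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Hypotheses and notation}

Fix $T>0$. We write $|x|$ for the distance to the origin in $\T^d=\R^d/\mathbb Z^d$, use the distance $|x-x'|+|v-v'|$ on $\D$, and set $\D_R=\{|v|\le R\}$. Path space $C([0,T];\D)$ carries the uniform distance. On either space, $\dbl$ is the distance between probability measures defined by test functions which are $1$-Lipschitz and bounded by $1$. It is complete and metrizes weak convergence.

We assume that $K\in C^1(\T^d\setminus\{0\};\R^d)$ satisfies
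\begin{equation}\label{hypK}
|K(x)|\le C_0|x|^{1-d},\qquad |\nabla K(x)|\le C_0|x|^{-d}.
\end{equation}
No sign or gradient structure is imposed. The kernels $K_N\in C^1(\T^d;\R^d)$ satisfy
\begin{equation}\label{hypKN}
|K_N(x)|\le C_0(|x|+b)^{1-d},\qquad |\nabla K_N(x)|\le C_0(|x|+b)^{-d},\qquad \|K_N-K\|_{L^1}\to0,
\end{equation}
where
\begin{equation}\label{hypb}
b=b_N\to0,\qquad b\ge N^{-\beta}\quad\text{for some }\beta<\frac1{d+1}.
\end{equation}
Mollifications and smooth truncations of $K$ at length $b$ are examples. Hypotheses \eqref{hypK}--\eqref{hypb} are in force throughout.

Fix a smooth even probability density $\eta$ supported in the unit ball, let $\eta_\delta$ be its rescaling, and put $K^\delta=\eta_\delta*K$. The length $\delta$ will always be small but independent of $N$. Constants $C$ depend only on $d,T,C_0,\eta$ unless we say otherwise, and further dependence is shown by subscripts.

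Let $w_a(x)=(|x|+a)^{-d}$. For $0<a\le1/4$,
\begin{equation}\label{w}
\|w_a\|_{L^1}\le C\log(1/a),\qquad w_a(x)\le 4^dw_a(y)\quad\text{if }|x-y|\le3a .
\end{equation}
Treating $|x|\le2\delta$ and $|x|>2\delta$ separately, we find $|K^\delta|\le C(|x|+\delta)^{1-d}$ and $|\nabla K^\delta|\le Cw_\delta$. It follows that
\begin{equation}\label{twopoint}
|K^\delta(x)-K^\delta(y)|\le C|x-y|\,\big(w_\delta(x)+w_\delta(y)\big).
\end{equation}
Indeed, one uses the gradient bound if $2|x-y|\le\min(|x|,|y|)+\delta$, and the size bound otherwise. The same splitting gives, for $|y|,\delta\le1/4$,
\begin{equation}\label{L1}
\|K(\cdot+y)-K\|_{L^1}\le C|y|\log(1/|y|),\qquad \|K^\delta-K\|_{L^1}\le C\delta\log(1/\delta).
\end{equation}

A \emph{source} is a measurable family $\nu=(\nu_t)_{t\in[0,T]}$ of nonnegative measures on $\T^d$ of mass at most one. For $J\in C^1(\T^d;\R^d)$, let $\Phi^{J,\nu}_t(z)=(X_t,V_t)$ be the flow of
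\[
\dot X=V,\qquad \dot V=J*\nu_t(X),\qquad (X_0,V_0)=z .
\]
It preserves Lebesgue measure. Therefore, for every Borel function $g\ge0$ on $\T^d$,
\begin{equation}\label{liouville}
\int_\D g(X_t(z))\,\one_{\{|V_t(z)|\le R\}}\,dz\le CR^d\|g\|_{L^1}.
\end{equation}
We abbreviate $\Psi^{\delta,\nu}=\Phi^{K^\delta,\nu}$. The map $z\mapsto\Psi^{\delta,\nu}_\cdot(z)$ into path space is Lipschitz, with a constant $C_\delta$ independent of $\nu$. Note that $Z_i(t)=\Phi^{K_N,\rho^N}_t(Z_i(0))$.

\begin{definition}
The \emph{comparison curve} of particle $i$ is $t\mapsto\Psi^{\delta,\rho^N}_t(Z_i(0))$. The particle is \emph{$(\delta,R)$-regular} if
\[
|Z_i(t)-\Psi^{\delta,\rho^N}_t(Z_i(0))|\le2\delta^{1/4}
\]
for every $t\le T$ such that at least one of these two curves has speed at most $R$ throughout $[0,t]$.
\end{definition}

We use two notions of solution. A \emph{bounded solution} of \eqref{vlasov} is a family $(f_t)_{t\le T}$ of probability densities, uniformly bounded and supported in some $\D_{R_0}$, with $f_t=(\Phi_t)_\#f_0$, where $\Phi$ is the flow of $(v,E)$. By \eqref{L1} the field $E$ is log-Lipschitz, so $\Phi$ is well defined and uniformly continuous on $\D$. For the three-dimensional Coulomb force, smooth compactly supported data give such solutions for every $T$ \cite{BR}.

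A \emph{Lagrangian solution}, in the spirit of \cite{ACF,BBC}, is a law on paths $\pi=\Phi_\#f_0$, where $f_0$ is a probability density and $\Phi$ is a measurable map from $\{f_0>0\}$ to path space with the following two properties. First, for every $t$ and every Borel $\varphi\ge0$,
\begin{equation}\label{compress}
\int_{\{f_0>0\}}\varphi(\Phi_t(z))\,dz\le\int_\D\varphi\,dz .
\end{equation}
Second, for almost every $z$ with $f_0(z)>0$, the path $\Phi(z)$ is an absolutely continuous integral curve of $(v,E)$ starting at $z$, where $E$ is computed from $f_t=(\Phi_t)_\#f_0$. If $f_0$ is bounded, then $f$ is bounded and solves \eqref{vlasov} in distributions.

Finally, $m$ is an arbitrary probability density on $\D$, and $\PP$ denotes probability when the initial data have law $m^{\otimes N}$. We use Sanov's theorem \cite{DZ}: under $\PP$, the measure $\mu_0^N$ satisfies a large deviation principle at speed $N$ for the weak topology, with rate $H(\cdot\,|\,m)$, and the sublevel sets of this rate are compact. We also use the entropy inequality
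\begin{equation}\label{entineq}
F_N(\mathcal A)\le\frac{H(F_N\,|\,m^{\otimes N})+\log2}{\log(1/\PP(\mathcal A))}.
\end{equation}

\subsection{Main results}

The first theorem says that the softening length $b$ can be replaced with a macroscopic one. It involves no solution of \eqref{vlasov} and is proved in Section \ref{sec:super}.

\begin{theorem}[Superexponential estimate]\label{thm:super}
For all $R\ge1$ and $\epsilon>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(\text{more than $\epsilon N$ particles are not $(\delta,R)$-regular}\big)=-\infty .
\]
\end{theorem}

The next three statements are proved in Section \ref{sec:error}. Given a bounded solution $f$ with flow $\Phi$, set
\[
\Delta_N=\frac1N\sum_{i=1}^N\Big(1\wedge\sup_{t\le T}|Z_i(t)-\Phi_t(Z_i(0))|\Big).
\]

\begin{theorem}[Propagation of chaos for correlated data]\label{thm:chaos}
Let $f$ be a bounded solution. For every $r>0$,
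\begin{equation}\label{mainest}
\lim_{\kappa\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(\dbl(\mu_0^N,f_0)\le\kappa,\ \Delta_N>r\big)=-\infty .
\end{equation}
Consequently, if $F_N$ satisfies \eqref{entropy} and $\mu^N_0\to f_0$ in $F_N$-probability, then $\Delta_N\to0$ and $\pi^N\to\Phi_\#f_0$ in $F_N$-probability. If in addition $F_N$ is symmetric, the law of $(Z_1(t),\dots,Z_k(t))$ converges weakly to $f_t^{\otimes k}$ for all $k$ and $t\le T$.
\end{theorem}

\begin{theorem}[Large deviation cost of a bounded solution]\label{thm:local}
For every bounded solution $f$,
\[
\lim_{r\to0}\liminf_{N\to\infty}\frac1N\log\PP\big(\dbl(\pi^N,\Phi_\#f_0)<r\big)=-H(f_0\,|\,m),
\]
and the same holds with $\limsup$. If $m=f_0$, then for every $r>0$ there is $c>0$ such that $\PP(\Delta_N>r)\le e^{-cN}$ for large $N$.
\end{theorem}

\begin{proposition}[Optimality of the entropy bound]\label{prop:sharp}
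Let $d=3$, let $K$ be the Coulomb force, $m$ a Maxwellian and $f$ a bounded solution. For every sequence $\lambda_N\to\infty$ there are kernels satisfying \eqref{hypKN}--\eqref{hypb} and laws with $H(F_N\,|\,m^{\otimes N})\le\lambda_NN$ for large $N$, under which $\mu_0^N\to f_0$ but $\Delta_N\to1$ in probability.
\end{proposition}

The last result needs no regular limit. We state it in the \emph{plasma case}: $d\in\{2,3\}$, $K=-\nabla G$ with $-\Delta G=\delta_0-1$, and $K_N=\eta_b*\eta_b*K$. Then \eqref{particles} conserves
\[
\mathcal E_N=\int|v|^2\,d\mu^N_t+\|\eta_b*K*\rho^N_t\|_{L^2}^2 .
\]
Let $I(\pi)=H(f_0\,|\,m)$ if $\pi$ is a Lagrangian solution with datum $f_0$, and $I(\pi)=\infty$ otherwise. The proof is given in Section \ref{sec:weak}.

\begin{theorem}[Convergence to weak solutions]\label{thm:weak}
In the plasma case the following hold.
\begin{enumerate}
\item[(i)] For every $\Lambda>0$ and every closed set $\mathcal C$ of laws on paths,
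\[
\limsup_{N\to\infty}\frac1N\log\PP(\pi^N\in\mathcal C,\ \mathcal E_N\le\Lambda)\le-\inf_{\mathcal C}I .
\]
\item[(ii)] If $F_N$ satisfies \eqref{entropy} and $\sup_N\int\mathcal E_N\,dF_N<\infty$, then the laws of $\pi^N$ are tight, and every limit point is concentrated on Lagrangian solutions.
\end{enumerate}
\end{theorem}

\section{Stability of characteristics for an arbitrary source}\label{sec:flows}

This section contains three deterministic lemmas. The first expresses that, for a second order equation, a Lipschitz constant $L$ only costs a factor $e^{C\sqrt L}$.

\begin{lemma}\label{gronwall}
Let $t_*\le T$, $a\ge0$, $L\ge1$, and let $W\ge0$ satisfy $\int_0^{t_*}W\le L$. Let $\xi\ge0$ be continuous, and suppose that on $[0,t_*]$
\[
\xi(t)\le a+\int_0^tu\,ds,\qquad\text{where}\quad u(t)=a+\int_0^tW\xi\,ds .
\]
Then $\xi+u\le2a\sqrt L\,e^{(1+T)\sqrt L}$ on $[0,t_*]$.
\end{lemma}

\begin{proof}
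Let $p(t)=u(t)+\sqrt L\,(a+\int_0^tu)$. Then $\xi+u\le p$ and $p(0)\le2a\sqrt L$. Moreover $p'=W\xi+\sqrt L\,u\le(W/\sqrt L+\sqrt L)\,p$, and we integrate.
\end{proof}

\begin{lemma}[Stability outside a small set]\label{stability}
There is $\delta_*>0$ with the following property. Let $\delta\le\delta_*$ and $R\ge1$, let $J\in C^1$ satisfy $\|J-K\|_{L^1}\le\delta^{3/4}$, and let $\nu$ be a source. Then there is a set $B\subset\D$ with $|B|\le CR^d(\log\frac1\delta)^{-1/2}$ such that, for $z\notin B$,
\[
|\Phi^{J,\nu}_t(z)-\Psi^{\delta,\nu}_t(z)|\le\delta^{1/4}
\]
whenever both curves have speed at most $R$ on $[0,t]$.
\end{lemma}

\begin{proof}
By \eqref{L1} we may take $\delta_*$ so small that $\|K^\delta-K\|_{L^1}\le\delta^{3/4}$ and $2\delta^{1/4}<1$ for $\delta\le\delta_*$. Write $(X,V)$ and $(Y,U)$ for the two curves and $\lambda=\log(1/\delta)$. Set
\[
W(t,z)=w_\delta*\nu_t(X_t)\,\one_{\{|V_t|\le R\}}+w_\delta*\nu_t(Y_t)\,\one_{\{|U_t|\le R\}} .
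\]
Let $B$ be the set of $z$ for which
\[
\int_0^T|J-K^\delta|*\nu_t(X_t)\,\one_{\{|V_t|\le R\}}\,dt>\delta^{1/2}
\qquad\text{or}\qquad\int_0^TW\,dt>\lambda^{3/2}.
\]
By \eqref{liouville}, \eqref{w} and Markov's inequality, $|B|\le CR^d(\delta^{1/4}+\lambda^{-1/2})$.

Let $z\notin B$. While both speeds are at most $R$, inequality \eqref{twopoint} gives
\[
|V_t-U_t|\le\delta^{1/2}+C\int_0^tW\,|X_s-Y_s|\,ds .
\]
Lemma \ref{gronwall} bounds the distance between the curves by $C\delta^{1/2}\lambda^{3/4}e^{C\lambda^{3/4}}$. This is at most $\delta^{1/4}$ after decreasing $\delta_*$.
\end{proof}

\begin{lemma}[Continuity in the source]\label{continuity}
Fix $\delta$ and $R$. Let $\nu^n,\tilde\nu^n$ be sources with $(\nu^n_t-\tilde\nu^n_t)\,dt\rightharpoonup0$ on $[0,T]\times\T^d$. Then $|\Psi^{\delta,\nu^n}-\Psi^{\delta,\tilde\nu^n}|\to0$ uniformly on $[0,T]\times\D_R$.
\end{lemma}

\begin{proof}
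All the curves involved have speed at most $R+T\|K^\delta\|_\infty$. As $Y$ ranges over spatial curves with this speed bound, the functions $(s,y)\mapsto K^\delta(Y_s-y)$ form a compact family of continuous functions. Since the sources have mass at most one, the cutoff $\one_{[0,t]}$ can be replaced by a Lipschitz one with a uniformly small error. Hence
\[
\sup_{Y,\,t}\Big|\int_0^tK^\delta*(\nu^n_s-\tilde\nu^n_s)(Y_s)\,ds\Big|\to0 .
\]
As $K^\delta$ is Lipschitz, Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{The superexponential estimate for the particle system}\label{sec:super}

In this section we prove Theorem \ref{thm:super}. Lemma \ref{stability} cannot be used directly with $\nu=\rho^N$, since the set $B$ would depend on the particles and might contain all of them. We therefore reduce the possible sources to a finite list.

Choose $\theta>0$ with $\beta(1+\theta)(d+1)<1$ and set
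\[
h=1/\lceil b^{-1-\theta}\rceil .
\]
Divide $[0,T]$ into the intervals $I_k=[t_k,t_{k+1})$, where $t_k=kTh$ and $0\le k<1/h$, the last one being closed. Divide $\T^d$ into $h^{-d}$ cubes $Q$ of side $h$ and centre $c_Q$. Given a source $\nu$, define
\[
\bar\nu_t=\sum_Qp_{k,Q}\,\delta_{c_Q}\quad\text{for }t\in I_k,\qquad
p_{k,Q}=\frac1{Th}\int_{I_k}\nu_s(Q)\,ds .
\]
The \emph{code} of $\nu$ is the source $\tilde\nu$ obtained from $\bar\nu$ by rounding each $p_{k,Q}$ down to a multiple of $h^{2d+1}$. By \eqref{hypb}, the number $\mathcal N$ of codes satisfies
\begin{equation}\label{count}
\log\mathcal N\le h^{-d-1}\log(1+h^{-2d-1})=o(N).
\end{equation}
This is the only place where the restriction on $\beta$ is used.

The code determines most trajectories, and the exceptional set depends on the code alone. We state this now and prove it after the theorem.

\begin{lemma}[Shadowing]\label{shadow}
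Let $R\ge1$. There is a sequence $e_N\to0$ such that the following holds for large $N$. For every code $\tilde\nu$ there is a set $B'\subset\D$ with $|B'|\le CR^d(\log\frac1b)^{-1/2}$ such that, for every $z\notin B'$ and \emph{every} source $\nu$ with code $\tilde\nu$,
\[
|\Phi^{K_N,\nu}_t(z)-\Phi^{K_N,\tilde\nu}_t(z)|\le e_N
\]
whenever $\Phi^{K_N,\tilde\nu}(z)$ has speed at most $R$ on $[0,t]$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:super}}]
Fix $\delta\le\delta_*$, and take $N$ so large that $b\le\delta$ and $\|K_N-K\|_{L^1}\le\delta^{3/4}$. For each code $\tilde\nu$, apply Lemma \ref{shadow}, and Lemma \ref{stability} with $J=K_N$ and source $\tilde\nu$, both with speed bound $R+2$. Let $B(\tilde\nu)$ be the union of the two exceptional sets. Then $|B(\tilde\nu)|\le C_R(\log\frac1\delta)^{-1/2}$. Since $m$ is integrable,
\[
\int_{B(\tilde\nu)}m\,dz\le q(\delta),
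\]
where $q(\delta)\le1$ does not depend on $N$ or $\tilde\nu$, and tends to zero with $\delta$.

Let $\nu$ be a source with code $\tilde\nu$, and let $z\in\D_R\setminus B(\tilde\nu)$. Consider the four curves
\[
\Phi^{K_N,\nu}(z),\qquad\Phi^{K_N,\tilde\nu}(z),\qquad\Psi^{\delta,\tilde\nu}(z),\qquad\Psi^{\delta,\nu}(z).
\]
Let $\tau$ be the first time at which one of them has speed $R+2$, with $\tau=T$ if there is none. On $[0,\tau]$ the first two are within $e_N$, and the middle two are within $\delta^{1/4}$. The last two are within $o(1)$, uniformly in $\nu$ and $z$. This follows from Lemma \ref{continuity}, because the difference between a source and its code tends weakly to zero along any sequence with $h\to0$.

For large $N$, all four curves are thus within $2\delta^{1/4}<1$ of each other on $[0,\tau]$. If $\tau<T$, all of them have speed larger than $R$ at time $\tau$. Taking $\nu=\rho^N$, we conclude that a particle starting in $\D_R\setminus B(\tilde\nu)$ is $(\delta,R)$-regular. A particle starting outside $\D_R$ is regular by definition.

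Hence, on the event in the theorem, one of the $\mathcal N$ deterministic sets $B(\tilde\nu)$ contains more than $\epsilon N$ of the initial points. The probability of this is at most $\mathcal N\,2^Nq(\delta)^{\epsilon N}$. By \eqref{count}, the upper limit in the theorem is at most $\log2+\epsilon\log q(\delta)$, which tends to $-\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{shadow}}]
Write $(\tilde X,\tilde V)=\Phi^{K_N,\tilde\nu}(z)$ and set
\[
x_k=\tilde X_{t_k},\qquad\omega_k=1+w_b*\tilde\nu_{t_k}(x_k),\qquad L=\big(\log\tfrac1b\big)^{3/2}.
\]
Define
\[
B'=\Big\{z:\ h\sum_k\omega_k\,\one_{\{|\tilde V_{t_k}|\le R\}}>L\Big\}.
\]
This set depends only on the code. Its measure is bounded as stated by \eqref{liouville}, \eqref{w} and Markov's inequality.

Fix $z\notin B'$ and a time $t_*$ with $|\tilde V|\le R$ on $[0,t_*]$. From now on $k$ ranges over the indices with $t_k\le t_*$, so that
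\begin{equation}\label{sumomega}
h\sum_k\omega_k\le L .
\end{equation}
Let $\nu$ be any source with code $\tilde\nu$, and let $(X,V)=\Phi^{K_N,\nu}(z)$. Denote by $E,\bar E,\tilde E$ the convolutions of $K_N$ with $\nu,\bar\nu,\tilde\nu$. The measure $\bar\nu_t-\tilde\nu_t$ is nonnegative, with mass at most $h^{d+1}$. Since $h\le b$,
\begin{equation}\label{round}
|\bar E-\tilde E|\le Ch,\qquad w_b*\bar\nu_{t_k}(x_k)\le\omega_k .
\end{equation}

We first bound the fields in the ball $\mathcal B_k=\{|x-x_k|\le2b\}$. For $s\in I_k$ let
\[
M(s)=\sup_{x\in\mathcal B_k}w_b*(\nu_s+\bar\nu_s)(x).
\]
If $x\in\mathcal B_k$ and $y\in Q$, then $x-y$ is within $3b$ of $x_k-c_Q$ for large $N$. So \eqref{w}, the definition of $\bar\nu$ and \eqref{round} give
\begin{equation}\label{intM}
\int_{I_k}M(s)\,ds\le Ch\,\omega_k .
\end{equation}
By \eqref{hypKN}, the three fields and their gradients are bounded on $\mathcal B_k$ by $CM(s)$. By Jensen's inequality, the fields are also bounded there by $CM(s)^{1-1/d}$. With \eqref{sumomega} and H\"older's inequality in time, we obtain
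\begin{equation}\label{impulse}
j_k:=\int_{I_k}\sup_{\mathcal B_k}\big(|E_s|+|\tilde E_s|\big)\,ds\le C\min\big(h\omega_k,\ h^{1/d}L\big).
\end{equation}
In particular $j_k\le1$ for large $N$. As long as $\tilde X$ stays in $\mathcal B_k$ during $I_k$, its speed is therefore at most $R+1$. Since $h=o(b)$, it does not leave this ball, and
\begin{equation}\label{still}
|\tilde X_s-x_k|\le C_Rh\le b\qquad\text{for }s\in I_k .
\end{equation}

Next we estimate the error made by coding, namely
\[
D(t)=\int_0^t(E_s-\tilde E_s)(\tilde X_s)\,ds .
\]
Let $c(y)$ be the centre of the cube containing $y$. By the definition of $\bar\nu$,
\[
\int_{I_k}\!\int K_N\big(x_k-c(y)\big)\,\nu_s(dy)\,ds=\int_{I_k}\bar E_s(x_k)\,ds .
\]
Replace $x_k$ by $\tilde X_s$ on both sides, $c(y)$ by $y$ on the left, and $\bar E$ by $\tilde E$ on the right. By \eqref{hypKN}, \eqref{w}, \eqref{round}, \eqref{intM} and \eqref{still}, each replacement costs at most $C_Rh\cdot h\omega_k$. Thus $|D(t_{k+1})-D(t_k)|\le C_Rh^2\omega_k$. Summing with \eqref{sumomega}, and using \eqref{impulse} on the last incomplete interval, we get
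\begin{equation}\label{D}
|D(t)|\le C_RhL+j_k\qquad\text{for }t\in I_k .
\end{equation}
The term $j_k$ may be much larger than $b$, but it is present only during $I_k$. Its total effect on positions is at most $\sum_kTh\,j_k\le ChL$.

Finally let $\xi=|X-\tilde X|$. As long as $\xi\le b$, the segment from $\tilde X_s$ to $X_s$ lies in $\mathcal B_k$ for $s\in I_k$. With $a=C_RhL$ and $u(t)=a+C\int_0^tM\xi\,ds$, estimate \eqref{D} then gives
\[
|V_t-\tilde V_t|\le u(t)+j_k\quad(t\in I_k),\qquad\xi(t)\le a+\int_0^tu\,ds .
\]
By \eqref{sumomega} and \eqref{intM}, $\int_0^{t_*}M\le CL$. Since $\sqrt L=o(\log\frac1b)$, Lemma \ref{gronwall} yields
\[
\xi+u\le C_R\,hL^{3/2}e^{C\sqrt L}=b^{1+\theta-o(1)} .
\]
This is smaller than $b$ for large $N$, so $\xi$ does not reach $b$ on $[0,t_*]$. The lemma follows with $e_N=b+Ch^{1/d}L$.
\end{proof}

\section{Comparison between the particles and the Vlasov characteristics}\label{sec:error}

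We now fix a bounded solution $f$, with flow $\Phi=(\bar X,\bar V)$ and support in $\D_{R_0}$. In this section constants may depend on $f$. Theorem \ref{thm:super} lets us replace the particles with a flow which is Lipschitz and preserves volume. It remains to compare that flow with $\Phi$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:chaos}}]
Let $R=R_0+3$ and $0<\delta\le\gamma\le\delta_*$, and put $\lambda=\log(1/\gamma)$. Fix an initial configuration with $\dbl(\mu_0^N,f_0)\le\kappa$ for which at most $\epsilon N$ particles are not $(\delta,R)$-regular. Write $\Psi=(Y,U)=\Psi^{\delta,\rho^N}$.

Let $\zeta(z)$ be the first time at which $|\Psi_t(z)-\Phi_t(z)|=1$, with $\zeta=\infty$ if there is none. Define
\[
P(t)=\int f_0\sup_{s\le t\wedge\zeta}|Y_s-\bar X_s|\,dz,\qquad
S(t)=\int f_0\sup_{s\le t\wedge\zeta}|U_s-\bar V_s|\,dz .
\]
Then $P(t)\le\int_0^tS$, and the $f_0$-mass of $\{\zeta\le t\}$ is at most $P(t)+S(t)$.

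The function $z\mapsto1\wedge(\sup_{s\le t}|U_s(z)|-R+1)_+$ is $C_\delta$-Lipschitz and vanishes $f_0$-almost everywhere on $\{\zeta>t\}$. Integrating it against $\mu^N_0$ bounds the fraction of comparison curves whose speed exceeds $R$ by time $t$. Together with regularity, this gives
\begin{equation}\label{fraction}
\frac1N\#\Big\{i:\sup_{s\le t}|Z_i(s)-\Psi_s(Z_i(0))|>2\delta^{1/4}\Big\}\le\epsilon+P(t)+S(t)+C_\delta\kappa .
\end{equation}

We use this to compare the fields at scale $\gamma$. Split
\[
\rho^N_t-\rho_t=\big[\rho^N_t-(Y_t)_\#\mu_0^N\big]+(Y_t)_\#(\mu_0^N-f_0)+\big[(Y_t)_\#f_0-(\bar X_t)_\#f_0\big].
\]
For the two brackets we use the bound
\[
\|K^\gamma(\cdot-x)-K^\gamma(\cdot-y)\|_{L^1}\le C\min(\lambda|x-y|,1),
\]
which follows from \eqref{w}, together with \eqref{fraction} and the definition of $P$. For the middle term we use that $z\mapsto K^\gamma(x-Y_t(z))$ is bounded and Lipschitz with constant $C_\delta$. The result is
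\begin{equation}\label{field}
\|K^\gamma*(\rho^N_t-\rho_t)\|_{L^1}\le C\big(\lambda P(t)+S(t)\big)+C(\lambda\delta^{1/4}+\epsilon)+C_\delta\kappa .
\end{equation}

The difference of the accelerations along $\Psi$ and $\Phi$ is
\begin{align*}
K^\delta*\rho^N_s(Y_s)-K*\rho_s(\bar X_s)={}&(K^\delta-K^\gamma)*\rho^N_s(Y_s)+K^\gamma*(\rho^N_s-\rho_s)(Y_s)\\
&+\big[K^\gamma*\rho_s(Y_s)-K^\gamma*\rho_s(\bar X_s)\big]+(K^\gamma-K)*\rho_s(\bar X_s).
\end{align*}
We integrate its modulus against $f_0\one_{\{\zeta>s\}}\,dz\,ds$. On this set $|U_s|\le R$, and $f_0$ is bounded. Hence \eqref{liouville} controls the first two terms by their $L^1$ norms, which are estimated in \eqref{L1} and \eqref{field}. Since $\rho_s$ is bounded, the third term is at most $C\lambda|Y_s-\bar X_s|$ and the fourth is at most $C\gamma\lambda$. Thus
\[
S(t)\le a+C\int_0^t(\lambda P+S)\,ds,\qquad a=C(\lambda\gamma+\lambda\delta^{1/4}+\epsilon)+C_\delta\kappa .
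\]
Gr\"onwall's lemma for $S+\sqrt\lambda\,P$ gives $P(T)+S(T)\le a\,e^{C\sqrt\lambda}$.

The function $\psi(z)=1\wedge\sup_{t\le T}|\Psi_t(z)-\Phi_t(z)|$ satisfies $\int\psi f_0\le P(T)+S(T)$. Its modulus of continuity depends only on $\delta$ and $f$. So $|\int\psi\,d(\mu^N_0-f_0)|\le\varpi_\delta(\kappa)$, where $\varpi_\delta(\kappa)\to0$ as $\kappa\to0$. Using \eqref{fraction} once more,
\[
\Delta_N\le Ce^{C\sqrt\lambda}\big(\lambda\gamma+\lambda\delta^{1/4}+\epsilon+C_\delta\kappa\big)+\varpi_\delta(\kappa).
\]

Now let $r,A>0$. Since $\lambda\gamma\,e^{C\sqrt\lambda}\to0$ as $\gamma\to0$, we can choose $\gamma$, then $\epsilon$, then $\delta$, and finally $\kappa$, so that the right hand side is at most $r$. When choosing $\delta$ we also require that the upper limit in Theorem \ref{thm:super} be at most $-A$. The event in \eqref{mainest} is then contained in the event of that theorem, which proves \eqref{mainest}.

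Let $F_N$ be as in the statement. By \eqref{entineq}, for this $\kappa$,
\[
\limsup_{N}F_N(\Delta_N>r)\le\limsup_NF_N\big(\dbl(\mu^N_0,f_0)>\kappa\big)+\frac1A\sup_N\frac{H(F_N\,|\,m^{\otimes N})}N .
\]
The first term vanishes and $A$ is arbitrary, so $\Delta_N\to0$ in probability. The convergence of $\pi^N$ follows from the uniform continuity of $\Phi$ and
\begin{equation}\label{pathdist}
\dbl(\pi^N,\Phi_\#f_0)\le2\Delta_N+\dbl(\Phi_\#\mu_0^N,\Phi_\#f_0).
\end{equation}
For symmetric laws, convergence in probability of the empirical measure to $f_t$ is equivalent to the convergence of all marginals to $f_t^{\otimes k}$ \cite[Proposition 2.2]{Sz}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
We have $\dbl(\mu_0^N,f_0)\le\dbl(\pi^N,\Phi_\#f_0)$. The upper bound therefore follows from Sanov's theorem and the lower semicontinuity of the entropy.

For the lower bound assume $H(f_0\,|\,m)<\infty$ and fix $r$. By \eqref{pathdist}, for small $\kappa$,
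\[
\PP\big(\dbl(\pi^N,\Phi_\#f_0)<r\big)\ge\PP\big(\dbl(\mu_0^N,f_0)<\kappa\big)-\PP\big(\dbl(\mu_0^N,f_0)\le\kappa,\ \Delta_N>r/4\big).
\]
The first term is at least $e^{-NH(f_0|m)-o(N)}$. By \eqref{mainest}, the second is exponentially smaller once $\kappa$ is small enough.

Finally, if $m=f_0$, Sanov's theorem shows that $\PP(\dbl(\mu^N_0,f_0)\ge\kappa)$ decays exponentially for each $\kappa>0$. Combined with \eqref{mainest}, this proves the last claim.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sharp}}]
Take the softened kernel $(1-\chi(x/b))K(x)$, where $\chi$ is smooth, equals one on the unit ball and is supported in the ball of radius two. For each $n$ choose points $(y_l,u_l)_{l\le n}$ with distinct positions, whose empirical measure tends to $f_0$ as $n\to\infty$. Fix a unit vector $e$, and let $g$ be the uniform density on the union of the $2n$ sets
\[
\big\{|x-(y_l\pm3be)|\le b/10,\ |v-u_l|\le b\big\}.
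\]
For fixed $n$ and small $b$, with $g^{\otimes N}$-probability tending to one, each set contains between $N/(3n)$ and $N/n$ particles.

Suppose that each particle is within $b/5$ of the moving centre $y_l\pm3be+tu_l$ of its group. Then its own group exerts no force on it. The other group with the same $l$ exerts a force of size at most $C/(nb^2)$, whose component along $e$ has a fixed sign and size at least $c/(nb^2)$. The remaining groups contribute at most $C_n$.

If $c_1$ is a small constant and $b$ is small in terms of $n$, the supposition thus persists up to $t_*=c_1(nb^3)^{1/2}$. At that time every velocity has changed by at least $c'(nb)^{-1/2}$. Along $\Phi$ the change is only $O(t_*)$. Hence $\Delta_N=1$ for a suitable $b=b(n)\le1/n$.

It remains to let $n=n(N)\to\infty$ so slowly that $b(n)\ge N^{-\beta}$ and $H(g\,|\,m)\le\lambda_N$, and that the law of large numbers still applies to the group sizes and to $\mu_0^N$.
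\end{proof}

\section{Convergence of empirical measures to weak solutions}\label{sec:weak}

In this final section we work in the plasma case and prove Theorem \ref{thm:weak}. Without a bounded solution to compare with, the new point is to prevent mass from escaping to infinite speed.

Fix $A,\Lambda>0$. For each $k\ge1$ choose $\delta_k\le\delta_*$, decreasing to zero, so that the upper limit in Theorem \ref{thm:super} with $R=3k$, $\epsilon=k^{-2}$ and $\delta=\delta_k$ is at most $-A$. Let $\Omega_{N,j}$ be the set of initial configurations of $N$ particles such that
\[
\mathcal E_N\le\Lambda,\qquad\dbl\big(\mu_0^N,\{H(\cdot\,|\,m)\le A\}\big)\le1/j,
\]
and such that, for each $k\le j$, at most $k^{-2}N$ particles are not $(\delta_k,3k)$-regular. We call a sequence of configurations \emph{admissible} if its $j$th term lies in $\Omega_{N_j,j}$ with $N_j\ge j$. Subsequences of admissible sequences are admissible.

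\begin{lemma}\label{compact}
Every admissible sequence has a subsequence along which $\pi^N$ converges to a Lagrangian solution $\pi$ with $I(\pi)\le A$.
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$. After extraction, $\mu^N_0\rightharpoonup f_0$ with $H(f_0\,|\,m)\le A$, and $\rho^N_t\,dt\rightharpoonup\nu_t\,dt$ for a source $\nu$. The fields $\eta_b*K*\rho^N$ converge to $K*\nu$ in distributions. The energy bound therefore gives
\begin{equation}\label{L2}
\|K^\delta*\nu_t\|_{L^2}^2\le\|K*\nu_t\|_{L^2}^2\le\Lambda\qquad\text{for almost every }t .
\end{equation}
Let $\Psi^k=(Y^k,U^k)=\Psi^{\delta_k,\nu}$ and $\pi_k=\Psi^k_\#f_0$. By Lemma \ref{continuity}, the empirical measure of the comparison curves with $\delta=\delta_k$ converges to $\pi_k$.

We claim that
\begin{equation}\label{escape}
\alpha_k:=\pi_k\big(\text{the speed reaches }2k\text{ on }[0,T]\big)\to0\qquad\text{as }k\to\infty .
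\end{equation}
Let $k\ge2$. Let $O_t$ be the open set of paths whose speed is less than $3k$ on $[0,t]$ and larger than $k$ at time $t$. A regular particle whose comparison curve lies in $O_t$ has $|V_i(t)|\ge k-1$. The energy bound and the portmanteau theorem give
\[
\pi_k(O_t)\le k^{-2}+\Lambda(k-1)^{-2}\le Ck^{-2}.
\]
Let $\Gamma_k=\{z\in\D_k:f_0(z)\le\sqrt k\}$, and let $\sigma_t$ be the image under $Y^k_t$ of the density $f_0\one_{\Gamma_k}\one_{\{\Psi^k\in O_t\}}$. Then $\|\sigma_t\|_{L^1}\le Ck^{-2}$, and \eqref{liouville} gives $\|\sigma_t\|_{L^\infty}\le Ck^{d+1/2}$. As $d\le3$, it follows that $\|\sigma_t\|_{L^2}\le Ck^{3/4}$.

A curve which starts in $\Gamma_k$ and reaches speed $2k$ gains speed $k$ during times $t$ at which it belongs to $O_t$. By \eqref{L2}, the $f_0$-mass of such curves is at most
\[
\frac1k\int_0^T\!\!\int|K^{\delta_k}*\nu_t|\,\sigma_t\,dx\,dt\le Ck^{-1/4}.
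\]
Since the $f_0$-mass of $\Gamma_k$ tends to one, \eqref{escape} follows.

The set of paths in \eqref{escape} is closed. Regularity and the portmanteau theorem now give
\[
\limsup_N\dbl(\pi^N,\pi_k)\le2\big(\alpha_k+k^{-2}+\delta_k^{1/4}\big).
\]
So $(\pi^N)$ is a Cauchy sequence, and its limit $\pi$ is also the limit of $(\pi_k)$. In particular $\nu_t$ is the spatial marginal $\rho_t$ of $\pi$ for almost every $t$.

It remains to identify $\pi$. Since $(\pi_k)$ converges, the maximal speeds of the curves $\Psi^k$ are tight under $f_0$. Lemma \ref{stability}, with $\delta=\delta_k$ and $J=K^{\delta_l}$ for $l\ge k$, then shows that $(\Psi^k)$ is Cauchy in $f_0$-measure. Along a subsequence it converges in path space, for almost every $z\in\{f_0>0\}$, to a map $\Phi=(X,V)$. Thus $\pi=\Phi_\#f_0$. Fatou's lemma gives \eqref{compress} for continuous $\varphi\ge0$, and hence for Borel $\varphi\ge0$.

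Let $\Sigma_R$ be the set of $z\in\{f_0>0\}$ for which all curves of this subsequence have speed at most $R$. These sets have finite measure and exhaust $\{f_0>0\}$ up to a null set. Let $E=K*\rho$. For every small $\gamma$, \eqref{liouville} and \eqref{compress} give
\begin{align*}
\int_{\Sigma_R}\!\int_0^T|K^{\delta_k}*\rho_t(Y^k_t)-E_t(X_t)|\,dt\,dz\le{}&C_R\big(\|K^{\delta_k}-K^\gamma\|_{L^1}+\|K^\gamma-K\|_{L^1}\big)\\
&+C_\gamma\int_{\Sigma_R}\sup_t|Y^k_t-X_t|\,dz .
\end{align*}
Letting $k\to\infty$ and then $\gamma\to0$, the left hand side tends to zero. We can therefore pass to the limit in the integral equation for $\Psi^k$. This shows that $\Phi(z)$ is an integral curve of $(v,E)$ for almost every $z\in\{f_0>0\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weak}}]
Let $\mathcal S=\mathcal S_{A,\Lambda}$ be the set of all limits of $\pi^N$ along admissible sequences. By Lemma \ref{compact}, it consists of Lagrangian solutions with $I\le A$. It is also compact. Indeed, given a sequence in $\mathcal S$, approximate its $j$th term within $1/j$ by a configuration in some $\Omega_{N_j,j}$ with $N_j\ge j$, and apply the lemma.

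For each $r>0$ there is $j$ such that $\dbl(\pi^N,\mathcal S)\le r$ on $\Omega_{N,j}$ for all $N\ge j$. Otherwise we could build an admissible sequence which stays at distance $r$ from $\mathcal S$, contradicting the lemma. Sanov's theorem and the choice of $\delta_1,\dots,\delta_j$ therefore give
\begin{equation}\label{final}
\limsup_{N\to\infty}\frac1N\log\PP\big(\mathcal E_N\le\Lambda,\ \dbl(\pi^N,\mathcal S)>r\big)\le-A\qquad\text{for every }r>0 .
\end{equation}

For (i), let $0<A<\inf_{\mathcal C}I$. The closed set $\mathcal C$ is disjoint from the compact set $\mathcal S$, so they are at positive distance. Then \eqref{final} applies, and we let $A$ increase to $\inf_{\mathcal C}I$.

For (ii), combine \eqref{final} with \eqref{entineq} and Markov's inequality for the energy. For every $r>0$,
\[
\limsup_NF_N\big(\dbl(\pi^N,\mathcal S_{A,\Lambda})>r\big)\le C\Big(\frac1A+\frac1\Lambda\Big),
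\]
where $C$ depends only on the entropy and energy bounds. Since $\mathcal S_{A,\Lambda}$ is compact and $A,\Lambda$ are arbitrary, the laws of $\pi^N$ are tight. Every limit point gives mass at least $1-C/A-C/\Lambda$ to $\mathcal S_{A,\Lambda}$. Letting $A,\Lambda\to\infty$ completes the proof.
\end{proof}

\end{document}
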